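\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\Cnp}{\mathcal{C}^{(n,p)}}
\newcommand{\ep}{\varepsilon}
\newcommand{\lm}{{\lambda,\mu}}
\newcommand{\cl}{\mathord{\diamond}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}

\title{Eigenvalues of the Meridian Maps by Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morton and Hadji showed in \cite{MH02} that the two meridian maps on the Homfly skein of the annulus have distinct eigenvalues, indexed by pairs of partitions. We give a short proof which rests on one skein calculation with two strings and one partial fraction expansion. It treats both string orientations at once and yields the eigenvectors explicitly. No Hecke algebra idempotents are used, and the only result assumed is the existence of the Homfly polynomial.
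\end{abstract}

\section*{Introduction}

In \cite{MH02} Morton and Hadji answer a question of Chan \cite{Chan} by finding all the eigenvalues of the two maps which encircle a diagram in the annulus with a meridian loop, and showing that each has multiplicity one. Their proof starts from the Gyoja--Aiston idempotents of the Hecke algebras and an eigenvalue calculation for them in \cite{AM98}. It reaches diagrams with strings in both directions through a filtration of a tangle algebra and an induction. A second route is given by Hadji and Morton in \cite{HM06}, extending work of Kawagoe \cite{Kawagoe} and Lukac \cite{Lukac}. There the eigenvectors are determinants in the closures of the single row idempotents. The proof combines skein relations for these idempotents with a chain of column identities for determinants.

Here we prove the theorem of \cite{MH02} (Theorem~\ref{thm:main} below) without the idempotents, the filtration or the column identities. Passing a certain generating series through a string multiplies it by a fractional linear function (Lemma~\ref{lem:slide}). Expanding a product of these functions in partial fractions displays all the eigenvalues (Proposition~\ref{prop:eigen}). It then remains only to count. The sources of the individual ingredients are recorded in remarks as we go.

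\subsection*{The Homfly polynomial}

Scalars are taken from $K=\mathbb{Q}(s,v)$, and we put $z=s-s^{-1}$ and $\delta=(v^{-1}-v)/z$. A \emph{skein} consists of linear combinations of oriented diagrams in a surface, up to isotopy of the blackboard framed tangles which they represent, modulo the relations
\[
L_+-L_-=zL_0,\qquad \text{positive curl}=v^{-1}\cdot\text{straight string},\qquad \text{trivial loop}=\delta .
\]
By \cite{HOMFLY,PT} there is an invariant $P$ of diagrams in the plane, the framed Homfly polynomial, which respects these relations, has $P(\emptyset)=1$, and is multiplicative on split unions.

\begin{nota}
The \emph{mirror map} $X\mapsto\overline X$ of a skein switches every crossing and inverts $s$ and $v$.
\end{nota}

\subsection*{Diagrams in the annulus}

We draw the annulus as a rectangle whose left and right sides are identified to form the \emph{seam}. The bottom edge is the outer boundary, so that rightwards is counter-clockwise. The words ``over'' and ``under'' always refer to the height of strings, as at a crossing.

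\section{Two Skeins of the Annulus}

\subsection{The skein $\CC$}

Write $\CC$ for the skein of closed diagrams in the annulus. Two diagrams are multiplied by placing one outside the other. This is isotopic to laying either over the other, so $\CC$ is a commutative algebra. Evaluation in the plane is an algebra homomorphism $P:\CC\to K$.

The \emph{meridian map} $\varphi:\CC\to\CC$ adds a loop which runs up the rectangle under the diagram and returns over it. This loop has linking number $+1$ with the counter-clockwise core. Reversing the loop gives the second meridian map $\bar\varphi$, and
\begin{equation}\label{eq:mirror}
\overline{\varphi(X)}=\bar\varphi(\overline X).
\end{equation}

\subsection{The skein $\CA$}

Write $\CA$ for the skein of the annulus with one input on the bottom edge and one output on the top edge, as in \cite{Murphy}. It is an algebra under concatenation, with the straight string as identity. Let $a\in\CA$ be the invertible element given by a string which winds once to the right, without crossings.

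Laying $X\in\CC$ under or over the straight string gives elements $l(X)$ and $r(X)$ respectively. The maps $l,r:\CC\to\CA$ are algebra homomorphisms. Their images are central, since a diagram which lies under everything, or over everything, slides freely.

The closure $\cl:\CA\to\CC$ joins the output to the input by a vertical arc which runs just to their right, over everything else. Thus
\begin{equation}\label{eq:close}
\cl(r(X))=\varphi(X),\qquad \cl(l(X)Y)=X\,\cl(Y)\qquad(X\in\CC,\ Y\in\CA).
\end{equation}
Put $B_m=\cl(a^m)$ for $m\in\mathbb Z$. This curve has winding number $m$ and writhe $m$. It is \emph{ascending}: starting from its outermost point we meet each crossing first as an under-crossing. In particular it is unknotted in the plane, so $P(B_m)=v^{-m}\delta$. Note also that $B_0=\delta$.

\subsection{Passing through a string}

For a sign $\ep=\pm1$ let $u$ be the inverse of $1-xa$ among power series in $x^\ep$. Thus $u=\sum_{m\ge0}a^mx^m$ if $\ep=1$, and $u=-\sum_{m<0}a^mx^m$ if $\ep=-1$. Skein maps act on series coefficient by coefficient. Set
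\[
A_\ep(x)=v^\ep\bigl(v+z\,\cl(u)\bigr)=1+\ep zv^\ep\sum_{m\ge1}B_{\ep m}x^{\ep m}.
\]

\begin{defn}
Let $H_\ep(x)=\sum_{m\ge0}h^\ep_mx^{\ep m}$ be the series over $\CC$ with $h_0^\ep=1$ and
\begin{equation}\label{eq:H}
H_\ep(sx)=A_\ep(x)H_\ep(s^{-1}x).
\end{equation}
This determines the $h_m^\ep$ recursively, since $s^m\ne s^{-m}$ for $m>0$. Put $h^\ep_m=0$ for $m<0$.
\end{defn}

Replacing $x$ by $sx$ in \eqref{eq:H} gives
\begin{equation}\label{eq:shift}
zH_\ep(x)\,\cl\Bigl(\frac1{1-sxa}\Bigr)=v^{-\ep}H_\ep(s^2x)-vH_\ep(x).
\end{equation}

\begin{lem}\label{lem:slide}
As power series in $x^\ep$,
\[
r(H_\ep(x))=s^{-\ep}\,\frac{s-xa}{1-sxa}\;l(H_\ep(x)).
\]
\end{lem}

\begin{proof}
Work in the skein of the annulus with two inputs at the bottom and two outputs at the top, reading products upwards. Let $\sigma$ be the positive crossing, so that $\sigma-\sigma^{-1}=z$. Let $\omega$ move both strings one place to the right, without crossings. Define $a_1$, $a_2$ and $c$ as in Figure~\ref{fig:two}. Then $a_2=\sigma a_1\sigma$ and $c=\sigma a_1\sigma^{-1}$. In both $a_1$ and $a_2$ the second string lies over the first, so $a_1a_2=a_2a_1$.

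\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15,
 st/.style={thick,->},
 ov/.style={thick,->,preaction={draw=white,-,line width=5pt}}]
\begin{scope}
\draw[st] (1,0)--(.5,1); \draw[ov] (.5,0)--(1,1);
\draw[gray] (0,0) rectangle (1.5,1); \node at (.75,-.3) {$\sigma$};
\end{scope}
\begin{scope}[xshift=2.3cm]
\draw[st] (.5,0)--(1,1); \draw[thick] (1,0)--(1.5,.5); \draw[st] (0,.5)--(.5,1);
\draw[gray] (0,0) rectangle (1.5,1); \node at (.75,-.3) {$\omega$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\draw[thick] (.5,0)--(1.5,.667); \draw[st] (0,.667)--(.5,1); \draw[ov] (1,0)--(1,1);
\draw[gray] (0,0) rectangle (1.5,1); \node at (.75,-.3) {$a_1=\sigma^{-1}\omega$};
\end{scope}
\begin{scope}[xshift=6.9cm]
\draw[st] (.5,0)--(.5,1); \draw[thick] (1,0)--(1.5,.333); \draw[ov] (0,.333)--(1,1);
\draw[gray] (0,0) rectangle (1.5,1); \node at (.75,-.3) {$a_2=\omega\sigma$};
\end{scope}
\begin{scope}[xshift=9.2cm]
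\draw[thick] (1,0)--(1.5,.333); \draw[st] (0,.333)--(1,1); \draw[ov] (.5,0)--(.5,1);
\draw[gray] (0,0) rectangle (1.5,1); \node at (.75,-.3) {$c=\omega\sigma^{-1}$};
\end{scope}
\end{tikzpicture}
\caption{Two strings in the annulus}\label{fig:two}
\end{figure}

Closing the right-hand pair of end points in the manner of $\cl$ gives a linear map $\tau$ to $\CA$. For all integers $k$ and $m$ we read from the diagrams that
\[
\tau(a_1^kYa_1^m)=a^k\tau(Y)a^m,\qquad \tau(\sigma^{-1})=v,\qquad
\tau(a_2^m)=r(B_m),\qquad \tau(c^m)=l(B_m).
\]
Let $u_i=(1-xa_i)^{-1}$, expanded in powers of $x^\ep$. Multiply the identity
$(1-xa_1)\sigma-\sigma^{-1}(1-xa_2)=z$ by $u_1$ on the left and $u_2$ on the right, to get
\begin{equation}\label{eq:one}
\sigma u_2=u_1\sigma^{-1}+zu_1u_2 .
\end{equation}
Multiply this by $\sigma$ on the left and use $\sigma^2=1+z\sigma$, to get
\begin{equation}\label{eq:two}
\sigma u_1\sigma^{-1}=u_2+z\,\sigma u_2\,(1-u_1).
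\end{equation}
Now apply $\tau$, writing $E=v+z\,\cl(u)=v^{-\ep}A_\ep(x)$. Equation \eqref{eq:one} gives $\tau(\sigma u_2)=u\,r(E)$, and then \eqref{eq:two} gives $l(E)=r(E)+z^2u(1-u)\,r(E)$. Hence
\begin{equation}\label{eq:bubble}
\frac{l(A_\ep(x))}{r(A_\ep(x))}=\frac{(1-s^2xa)(1-s^{-2}xa)}{(1-xa)^2}=\frac{g(s^{-1}x)}{g(sx)},
\qquad\text{where } g(x)=\frac{s-xa}{1-sxa}.
\end{equation}
By \eqref{eq:H}, the series $f=g\,l(H_\ep)/r(H_\ep)$ therefore satisfies $f(sx)=f(s^{-1}x)$. So $f$ equals its constant term, which is $s^\ep$.
\end{proof}

\begin{rem}
For $\ep=1$, equation \eqref{eq:H} and Lemma~\ref{lem:slide} are due to Morton \cite{Murphy}. He defines $h_m^+$ as the closure of an idempotent on $m$ strings and derives both from its properties. Taking \eqref{eq:H} as the definition is what lets us manage with two strings. Equation \eqref{eq:bubble} is a bubble slide relation, of the kind found in \cite{BSW}.
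\end{rem}

\section{Subspaces of $\CC$ and Their Eigenvalues}

\subsection{The subspace $\Cnp$}

Let $\Cnp$ be spanned by the diagrams which cross the seam $n$ times clockwise and $p$ times counter-clockwise. Reidemeister~II moves put these intersections in any order, so this is the space of closed $(n,p)$-tangles of \cite{MH02}. It is preserved by $\varphi$, $\bar\varphi$ and the mirror map. The pairs $(n,p)$ add under multiplication, so $h_m^+\in\CC^{(0,m)}$ and $h_m^-\in\CC^{(m,0)}$. Adding a trivial loop across the seam shows that $\CC^{(n-1,p-1)}\subset\Cnp$.

\begin{nota}
Let $\Pi(n,p)$ be the set of pairs of partitions $(\lambda,\mu)$ with $n-|\lambda|=p-|\mu|\ge0$.
\end{nota}

\begin{lem}\label{lem:span}
The monomials $\prod_iB_{-\lambda_i}\prod_jB_{\mu_j}$ with $(\lambda,\mu)\in\Pi(n,p)$ span $\Cnp$.
\end{lem}

\begin{proof}
This is the usual induction on the number of crossings (compare \cite{Turaev}). Switching or smoothing a crossing changes nothing at the seam. Modulo diagrams with fewer crossings we may thus assume that the components lie at separate levels and are each ascending. The diagram is then the product of its components.

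An ascending curve is the projection of an arc which climbs steadily from its outermost point and is closed by a vertical drop. Any homotopy of the projected arc which fixes this point and keeps it outermost lifts to an isotopy. So a component with winding number $m$ equals $B_m$, up to a power of $v$ from the framing. The positive winding numbers total at most $p$, the negative ones total at least $-n$, and together they total $p-n$.
\end{proof}

\subsection{The elements $Q_\lm$}

Given partitions $\lambda$ and $\mu$, pad them with zeros to a common length $N\ge1$, and let $I=\{1-N,\dots,N\}$. For $i\in I$ put
\[
(\ep_i,\nu_i)=\begin{cases}(1,\ \mu_i)&\text{if }i\ge1,\\ (-1,\ -\lambda_{1-i})&\text{if }i\le0.\end{cases}
\]
With one variable $x_i$ for each $i\in I$, set
\[
\Delta=\det\bigl(x_i^{-j}\bigr)_{i,j\in I}=\prod_ix_i^{-N}\prod_{i<j}(x_i-x_j),\qquad F=\prod_iH_{\ep_i}(x_i).
\]

\begin{defn}
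Let $Q_\lm\in\CC$ be the coefficient of $\prod_ix_i^{\nu_i-i}$ in $\Delta F$, that is,
\[
Q_\lm=\det\Bigl(h^{\ep_i}_{\ep_i(\nu_i-i+j)}\Bigr)_{i,j\in I}.
\]
\end{defn}

Increasing $N$ by one adds a first row $(1,0,\dots,0)$ and a last row $(0,\dots,0,1)$. So $Q_\lm$ does not depend on $N$, and $Q_{\emptyset,\emptyset}=1$.

\begin{nota}
Writing $(i,j)$ for the cell in row $i$ and column $j$ of a Young diagram, set
\[
t_\lm=\delta+z\Bigl(v^{-1}\sum_{(i,j)\in\mu}s^{2(j-i)}-v\sum_{(i,j)\in\lambda}s^{-2(j-i)}\Bigr).
\]
Inverting $s$ and $v$ gives $\bar t_\lm=t_{\mu,\lambda}$.
\end{nota}

\begin{prop}\label{prop:eigen}
$\varphi(Q_\lm)=t_\lm Q_\lm$.
\end{prop}

\begin{proof}
Let $T_i$ be the substitution $x_i\mapsto s^2x_i$. We have the partial fraction expansion in $a$
\begin{equation}\label{eq:pf}
\Delta\prod_i\frac{s-x_ia}{1-sx_ia}=s^{-2N}\Delta+zs\sum_i\frac{T_i\Delta}{1-sx_ia}.
\end{equation}
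Indeed the left side has value $s^{-2N}\Delta$ at $a=\infty$, and the numerator belonging to its simple pole $a=1/(sx_i)$ is
\[
z\Delta\prod_{j\ne i}\frac{sx_i-s^{-1}x_j}{x_i-x_j}=zs\,T_i\Delta .
\]
Each $1-sx_ia$ is invertible among Laurent series in the $x_i^{\ep_i}$, so \eqref{eq:pf} also holds as an identity of such series.

Since $\sum\ep_i=0$, Lemma~\ref{lem:slide} says that $r(\Delta F)$ is $l(F)$ times the left side of \eqref{eq:pf}. Replace this by the right side and apply $\cl$. By \eqref{eq:close} and \eqref{eq:shift},
\[
\varphi(\Delta F)=s^{-2N}\delta\,\Delta F+s\sum_i(T_i\Delta)\bigl(v^{-\ep_i}T_iF-vF\bigr).
\]
Putting $a=0$ in the rational identity \eqref{eq:pf} shows that $\sum_iT_i\Delta$ is a scalar multiple of $\Delta$. So there is a scalar $\kappa$, depending only on $N$, with
\[
\varphi(\Delta F)=\Bigl(\kappa+s\sum_iv^{-\ep_i}T_i\Bigr)(\Delta F).
\]
Taking the coefficient of $\prod_i x_i^{\nu_i-i}$, we see that $\varphi$ multiplies $Q_\lm$ by $\kappa+s\sum_iv^{-\ep_i}s^{2(\nu_i-i)}$. The case $\lambda=\mu=\emptyset$, where $\varphi(1)=\delta$, determines $\kappa$. The multiplier is therefore
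\[
\delta+s\sum_iv^{-\ep_i}\bigl(s^{2(\nu_i-i)}-s^{-2i}\bigr).
\]
This is $t_\lm$, because the sums along the rows of $\mu$ and $\lambda$ telescope:
\[
z\sum_{j=1}^{\mu_k}s^{2(j-k)}=s\bigl(s^{2(\mu_k-k)}-s^{-2k}\bigr),\qquad
-z\sum_{j=1}^{\lambda_k}s^{2(k-j)}=s\bigl(s^{2(k-1-\lambda_k)}-s^{2(k-1)}\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:nonzero}
$Q_\lm$ lies in $\CC^{(|\lambda|,|\mu|)}$, and $P(Q_\lm)\ne0$.
\end{lem}

\begin{proof}
A permutation $w$ of $I$ contributes $\pm\prod_i h^{\ep_i}_{m_i}$ to the determinant, where $m_i=\ep_i(\nu_i-i+w(i))$. We need only consider terms with every $m_i\ge0$, and the diagonal term is one of these. Put $d=\sum_{i\ge1}(i-w(i))$. Then $d\ge0$, with equality exactly when $w$ preserves the two halves $i\le0$ and $i\ge1$ of $I$. On these halves the $m_i$ total $|\lambda|-d$ and $|\mu|-d$ respectively. This proves the first claim.

From $P(B_m)=v^{-m}\delta$ we get $P(A_\ep(x))=(1-v^\ep x^\ep)/(1-v^{-\ep}x^\ep)$. Apply $P$ to \eqref{eq:H}, clear this denominator and compare coefficients. For either sign the result is
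\begin{equation}\label{eq:Ph}
P(h_m^\ep)=\prod_{k=1}^m\frac{v^{-1}s^{k-1}-vs^{1-k}}{s^k-s^{-k}}.
\end{equation}
The highest power of $v$ here is $v^m$, and its coefficient is a rational function of degree $-m^2$ in $s$.

The coefficient of $v^{|\lambda|+|\mu|}$ in $P(Q_\lm)$ thus comes from the terms with $d=0$, and such a term has degree $-\sum_i(\nu_i-i+w(i))^2$ in $s$. On each half of $I$ the sequence $\nu_i-i$ is strictly decreasing. By the rearrangement inequality the term with $w=\mathrm{id}$ has strictly larger degree than the others, so it is not cancelled.
\end{proof}

\begin{thm}[Morton--Hadji \cite{MH02}]\label{thm:main}
The scalars $t_\lm$ are different for different pairs of partitions, as are the $\bar t_\lm$. For all $n,p\ge0$, the eigenvalues of $\varphi|_{\Cnp}$ are exactly the $t_\lm$ with $(\lambda,\mu)\in\Pi(n,p)$, and those of $\bar\varphi|_{\Cnp}$ are the corresponding $\bar t_\lm$. Each has multiplicity $1$.
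\end{thm}

\begin{proof}
The coefficients of $v$ and $v^{-1}$ in $(t_\lm-\delta)/z$ record the number of cells on each diagonal of $\lambda$ and of $\mu$, and so determine both partitions.

By Proposition~\ref{prop:eigen} and Lemma~\ref{lem:nonzero}, the $Q_\lm$ with $(\lambda,\mu)\in\Pi(n,p)$ are non-zero eigenvectors of $\varphi$ in $\Cnp$. They are independent because their eigenvalues differ. By Lemma~\ref{lem:span} they form a basis. This proves the statements about $\varphi$, and \eqref{eq:mirror} carries them over to $\bar\varphi$.
\end{proof}

The two corollaries drawn in \cite{MH02} also follow.

\begin{cor}
The basis $\{Q_\lm:(\lambda,\mu)\in\Pi(n,p)\}$ of $\Cnp$ diagonalises both maps, with $\varphi(Q_\lm)=t_\lm Q_\lm$ and $\bar\varphi(Q_\lm)=\bar t_\lm Q_\lm$.
\end{cor}

\begin{proof}
By \eqref{eq:mirror} it is enough to show that $\overline{H_\ep}=H_\ep$. The mirror map fixes $a$, exchanges $l$ with $r$, and inverts the factor in Lemma~\ref{lem:slide}. So that lemma also holds for $\overline{H_\ep}$. Every coefficient $X$ of $\overline{H_\ep}/H_\ep$ then has $r(X)=l(X)$, whence $\varphi(X)=\delta X$. For $m>0$ the coefficient of $x^{\ep m}$ lies in $\CC^{(0,m)}$ or $\CC^{(m,0)}$. There $\delta=t_{\emptyset,\emptyset}$ is not an eigenvalue, so this coefficient vanishes.
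\end{proof}

\begin{cor}
Up to scalars, the $Q_\lm$ are the only eigenvectors in $\CC$ of either $\varphi$ or $\bar\varphi$.
\end{cor}

\begin{proof}
Every diagram lies in some $\Cnp$, so the $Q_\lm$ span $\CC$. For each map their eigenvalues are all different.
\end{proof}

\begin{rem}
The distinctness argument and the dimension count in Theorem~\ref{thm:main} are those of \cite{MH02}. The determinants $Q_\lm$ are those of \cite{HM06}, where the roles of $\lambda$ and $\mu$ are exchanged. They have the form of Koike's universal characters \cite{Koike}. Computing $\varphi$ as $\cl\circ r$ is the method of Lukac \cite{Lukac}, who also uses evaluation in the plane to detect non-zero elements. The expansion \eqref{eq:pf} is familiar from the theory of Macdonald's difference operator \cite[Chapter~VI]{Macdonald}, here at $q=t$. Our contribution is to apply it to $\varphi$, by way of the two-string proof of Lemma~\ref{lem:slide}.
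\end{rem}

\section{Application to Generalized Hopf Links}

\subsection{The Homfly polynomial of $H(k_1,k_2;n_1,n_2)$}

Decorate one component of the positive Hopf link with $X=\sum d_\lm Q_\lm\in\CC$. Replace the other by $k_1$ parallel strings and $k_2$ reversed ones. The first corollary gives the Homfly polynomial of this satellite as
\[
P\bigl(\varphi^{k_1}\bar\varphi^{k_2}(X)\bigr)=\sum d_\lm\,t_\lm^{k_1}\,\bar t_\lm^{\,k_2}\,P(Q_\lm),
\]
where $P(Q_\lm)$ is a determinant with entries \eqref{eq:Ph}. The two oriented core curves are $h_1^+$ and $h_1^-$, so Chan's link $H(k_1,k_2;n_1,n_2)$ is the case $X=(h_1^+)^{n_1}(h_1^-)^{n_2}$.

\begin{exmp}
Expanding the determinants gives
\[
Q_{(1),\emptyset}=h_1^-,\qquad Q_{(2),(1)}=h_2^-h_1^+-h_1^-,\qquad
Q_{(1,1),(1)}=\bigl((h_1^-)^2-h_2^-\bigr)h_1^+-h_1^- .
\]
Hence $h_1^+(h_1^-)^2=Q_{(2),(1)}+Q_{(1,1),(1)}+2Q_{(1),\emptyset}$. This is the decomposition used for $H(k_1,k_2;1,2)$ in \cite{MH02}.
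\end{exmp}

\subsection{A final remark}

We have not used Turaev's theorem \cite{Turaev} that $\CC$ is a polynomial algebra. Over $K$ it is a consequence of the proof. Since $\dim\Cnp=|\Pi(n,p)|$, the monomials in Lemma~\ref{lem:span} are independent. As $\CC$ is graded by total winding number, the $B_m$ with $m\ne0$ generate it freely as a commutative algebra.

\end{document}
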